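\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rscl}{rscl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\ad}{ad}

\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Self-equivalences and cone length]
{A counterexample to the cone length bound for groups of self-homotopy equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the group of self-homotopy equivalences of a finite complex that
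fix the homotopy groups up to the dimension of the complex.
Arkowitz, Lupton and Murillo conjectured that its nilpotency class is
smaller than the restricted spherical cone length.
We disprove this: for every $k\geq 3$ we construct a simply connected finite
complex of length at most $k$ for which the class is at least $k$.
Length three is the first in which a counterexample can occur.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a finite complex of dimension $N$. The homotopy classes of
self-equivalences of $Y$ that induce the identity on $\pi_i(Y)$ for $i\leq N$
form a group $\E_\#(Y)$, which is nilpotent by a theorem of Dror and Zabrodsky
\cite{DZ}. One would like to bound its class $\nil\E_\#(Y)$ by the number of
steps needed to build $Y$. Bounds in terms of the Lusternik--Schnirelmann
category are known for rational spaces \cite{AL,FM1}, and for the subgroup of
equivalences that become homotopic to the identity after looping \cite{FM2}.
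For spectra there is the ghost lemma: a composite of $k$ maps that vanish on
homotopy groups is null on a spectrum built from $k$ layers of spheres
(see \cite{Ch}).

The corresponding count for spaces is the restricted spherical cone length
$\rscl(Y)$. Arkowitz, Lupton and Murillo \cite[Theorem 3.3]{ALM} proved that the
\emph{derived length} of $\E_\#(Y)$ is at most $\rscl(Y)-1$; a closely related
theorem is due to Scheerer and Tanr\'e \cite{ST}. This leads to the question:
\emph{Is the nilpotency class of $\E_\#(Y)$ also at most $\rscl(Y)-1$?}
A positive answer is conjectured in \cite[Conjecture 3.9]{ALM}, and the
theorem just quoted gives one when $\rscl(Y)\leq 2$.

We show that the answer is ``no.'' There is a simply connected complex with
eighteen cells of positive dimension, for which $\rscl(Y)=3$ and
$\nil\E_\#(Y)\geq 3$ (Theorem \ref{main}). More generally, for each $k\geq 3$
there is a complex with $\rscl(Y)\leq k$ and $\nil\E_\#(Y)\geq k$
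(Theorem \ref{allk}). The examples depend on torsion, which allows an
equivalence to fix the homotopy groups in a range while moving the homology of
the loop space in that range. Conjecture 3.9 of \cite{ALM} also contains a second
inequality, for the equivalences fixing \emph{all} homotopy groups. We do not
decide that one.

The paper is arranged as follows. Section \ref{models} reduces the problem to one
about differential graded Lie algebras. In Section \ref{alg} we write down such
an algebra and three automorphisms that fix its homology in low degrees.
The two theorems are proved in Section \ref{results}, and we close with some
problems that remain open.

\section{Cone Length and Lie Models}\label{models}

Here we fix notation, state the two published theorems on which the construction
rests, and deduce two lemmas. For background on $\E_\#(Y)$, see \cite{ALM}.

The \textbf{restricted spherical cone length} $\rscl(Y)$ is the least $k$ for which
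there are cofibration sequences
$$
   W_j\rightarrow Y_j\rightarrow Y_{j+1}\qquad (0\leq j<k)
$$
with $Y_0$ contractible, $Y_k\simeq Y$, and each $W_j$ a finite wedge of spheres
of dimension less than $\dim Y$. Dropping the condition on dimensions gives the
\textbf{spherical cone length} $\scl(Y)$.

We write $(\varphi,\psi)=\varphi^{-1}\psi^{-1}\varphi\psi$ for a group commutator and
$G=\gamma_1G\supset\gamma_2G\supset\cdots$ for the lower central series. Thus
$\nil G\geq k$ means that $\gamma_kG\neq 1$.

Let $p\geq 7$ be a prime and $R=\Z_{(p)}$. A \textbf{model} is a differential graded
Lie algebra $L=(\LL(X),d)$ over $R$, where $\LL(X)$ is the free graded Lie algebra
on a finite set $X$ of elements of positive degree. The differential has degree
$-1$, and $d[x,y]=[dx,y]+(-1)^{|x|}[x,dy]$. We say that $L$ has \textbf{length at
most $k$} if $X$ is a disjoint union of \textbf{layers} $X_1,\ldots,X_k$ with
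$$
   dX_j\subset \LL(X_1\cup\cdots\cup X_{j-1}).
$$
Let $\G_m(L)$ be the group of automorphisms of $L$ that induce the identity on
$H_i(L)$ for all $i\leq m$.

Homotopies are defined using the cylinder of Baues and Lemaire \cite{BL}. This is
$IL=\LL(X\cup sX\cup\widehat X)$, where $|sx|=|x|+1$ and $|\widehat x|=|x|$, with
the differential of $L$ extended by $d(sx)=\widehat x$ and $d\widehat x=0$. Extend
$s$ to a derivation of $IL$ of degree $1$ that vanishes on $sX\cup\widehat X$, and
put $\theta=ds+sd$. Then
\begin{equation}\label{theta}
  \theta(x)=\widehat x+s(dx),\qquad \theta(sx)=\theta(\widehat x)=0 .
\end{equation}
Two morphisms $\varphi_0,\varphi_1:L\to M$ are \textbf{homotopic} if there is a
morphism $F:IL\to M$ with $F(x)=\varphi_0(x)$ and $F(\exp(\theta)x)=\varphi_1(x)$
for all $x\in X$. In the range of degrees used below, $\exp(\theta)x$ is a finite
sum defined over $R$.

The following is Anick's theorem \cite{An1,An2}; see also the summary in
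\cite{BS}. We state it in a smaller range than the one in which it is known.

\begin{theorem}\label{anick}
There is an equivalence $L\mapsto\langle L\rangle$ from the homotopy category of
models with generators of degree at most $p-6$ to the homotopy category of
$p$-localizations of simply connected finite complexes of dimension at most $p-5$,
with the following properties.

(i) There are natural isomorphisms $\pi_{i+1}\langle L\rangle\cong H_i(L)$ for
$i\leq p-6$.

(ii) If $L'$ is obtained from $L$ by adjoining generators $x$ with $dx\in L$, then
$\langle L'\rangle$ is obtained from $\langle L\rangle$ by attaching $p$-local cells
of dimension $|x|+1$ along the classes of the cycles $dx$.
\end{theorem}

To return from $p$-local spaces to finite complexes we use a theorem of Maruyama
\cite{Mar}.

\begin{theorem}\label{maruyama}
Let $Y$ be a simply connected finite complex of dimension $N$, and let
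$\E_\#^N(Y_{(p)})$ be the group of classes of self-equivalences of $Y_{(p)}$ that fix
$\pi_i(Y_{(p)})$ for $i\leq N$. Then the natural map
$\E_\#(Y)\to\E^N_\#(Y_{(p)})$ is the $p$-localization of the nilpotent group
$\E_\#(Y)$.
\end{theorem}

\begin{lemma}\label{realize}
Let $L=(\LL(X),d)$ be a model of length at most $k$, and let $m\leq p-6$ be the
largest degree of a generator. Suppose that some element of $\gamma_k\G_m(L)$ is
not homotopic to the identity. Then there is a simply connected finite complex $Y$,
with one vertex and one cell of dimension $|x|+1$ for each $x\in X$, such that
$\rscl(Y)\leq k$ and $\nil\E_\#(Y)\geq k$.
\end{lemma}

\begin{proof}
Let $L^{(j)}$ be the model generated by the first $j$ layers. Let $Y_0$ be a point,
and suppose that $Y_j$ is a simply connected finite complex with localization
$\langle L^{(j)}\rangle$. For $x\in X_{j+1}$ the cycle $dx$ defines an element of
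$\pi_{|x|}(Y_j)\ot R$. After multiplication by a unit of $R$, this element is
represented by a cellular map $S^{|x|}\to Y_j$. Attach cells along these maps to
obtain $Y_{j+1}$. By Theorem \ref{anick} (ii), its localization is
$\langle L^{(j+1)}\rangle$. The complex $Y=Y_k$ has dimension $N=m+1$, and all
the spheres used have dimension at most $m$. Hence $\rscl(Y)\leq k$.

Theorem \ref{anick} gives a homomorphism $\G_m(L)\to\E^N_\#(Y_{(p)})$ whose kernel
consists of the automorphisms homotopic to the identity. So
$\gamma_k\E^N_\#(Y_{(p)})\neq 1$. Localization does not increase the class of a
nilpotent group, and Theorem \ref{maruyama} gives $\nil\E_\#(Y)\geq k$.
\end{proof}

The next lemma is our tool for telling homotopy classes apart.

\begin{lemma}\label{detect}
Let $\varphi_0,\varphi_1:(\LL(X),d)\to M$ be homotopic morphisms of models, where
$dM\subset pM$. Let $B\subset X$, and let $I$ be the ideal generated by $B$. Assume
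that $dB\subset I$, and that $M$ vanishes in degrees $|b|$ and $|b|+1$ for every
$b\in B$. If $\eps,z\in X$ satisfy $d\eps\equiv pz$ modulo $I$, then
$\varphi_1(\eps)-\varphi_0(\eps)\in pM$.
\end{lemma}

\begin{proof}
Let $F$ be a homotopy, and let $\widetilde I$ be the ideal of the cylinder generated
by the elements $b$, $sb$, $\widehat b$ with $b\in B$. For degree reasons
$F(\widetilde I)=0$. The ideal $\widetilde I$ is stable under $s$ and $d$, hence under
$\theta$. By \eqref{theta}, $\theta(\eps)\equiv\widehat\eps+p\,sz$ modulo
$\widetilde I$, and therefore $\theta^j(\eps)\in\widetilde I$ for $j\geq 2$. Thus
$$
   \varphi_1(\eps)-\varphi_0(\eps)=dF(s\eps)+pF(sz)\in pM. \qedhere
$$
\end{proof}

\section{A model of length three}\label{alg}

For the rest of the paper fix an integer $k\geq 3$ and a prime $p>16k$, and put
$$
   n=k-3,\qquad m=14k+2n=16k-6 .
$$
Note that $m\leq p-6$. To shorten formulas we write $xy$ for $[x,y]$ and $xyz$ for
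$[x,[y,z]]$.

Let $L$ be the model with the generators in the table below. A symbol such as
$\ov{uw}$ denotes a single generator, and
$$
   q=a_0c_1+a_1c_0,\qquad \alpha=a_0a_1c_1+a_1q .
$$
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
\text{generator}&\text{degree}&\text{weight}&\text{differential}&\text{layer}\\ \hline
a_0&4k-1&(1,0)&0&1\\
a_1&4k&(1,0)&pa_0&2\\
u&4k&(1,0)&0&1\\ \hline
c_0&6k-1&(0,1)&0&1\\
c_1&6k&(0,1)&pc_0&2\\
w&6k&(0,1)&0&1\\ \hline
\ov{uc_0}&10k&(1,1)&uc_0&2\\
\ov{a_0w}&10k&(1,1)&a_0w&2\\
\ov{uw}&10k+1&(1,1)&uw&2\\
\ov{uc_1}&10k+1&(1,1)&uc_1-p\,\ov{uc_0}&3\\
\ov{a_1w}&10k+1&(1,1)&a_1w-p\,\ov{a_0w}&3\\
\sigma_j\ (0\leq j\leq n)&10k+1+2j&(1,1)&0&1\\ \hline
b_0&12k-1&(3,0)&a_0a_0u&2\\
b_1&12k&(3,0)&ua_0u&2\\ \hline
z&14k-1&(2,1)&0&1\\
e_0&14k-1&(2,1)&ua_0c_0&2\\
e_1&14k&(2,1)&uq&3\\
\eps&14k&(2,1)&\alpha+pz&3
\end{array}
$$
We have $d(a_1c_1)=pq$ and $d(a_1a_1c_1)=p\alpha$, so $q$ and $\alpha$ are cycles.
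It follows that $d^2=0$. The last column shows that $L$ has length at most three.
The weights define a $\Z^2$-grading $L=\bigoplus L_{(i,j)}$ which is preserved by $d$.
Since $u$ and $w$ have even degree, $uu=ww=0$.

We define three automorphisms $f,g,h$ of the graded Lie algebra $L$ by listing the
generators that they move:
\begin{align*}
f:\quad & a_1\mapsto a_1+u,\qquad \ov{a_1w}\mapsto\ov{a_1w}+\ov{uw},\qquad
          e_1\mapsto e_1+u\,\ov{uc_0},\\
        & \eps\mapsto \eps+e_1+(a_1+u)\,\ov{uc_0}-a_0\,\ov{uc_1};\\[1ex]
g:\quad & c_1\mapsto c_1+w,\qquad \ov{uc_1}\mapsto\ov{uc_1}+\ov{uw},\qquad
          e_1\mapsto e_1+u\,\ov{a_0w},\\
        & \eps\mapsto \eps+a_1\,\ov{a_0w}-a_0\,\ov{a_1w};\\[1ex]
h:\quad & \ov{uw}\mapsto\ov{uw}+\sigma_0 .
\end{align*}
These maps preserve degrees and weights. They are invertible because their linear
parts are unipotent.

\begin{lemma}\label{chain}
The maps $f$, $g$ and $h$ commute with $d$.
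\end{lemma}

\begin{proof}
For $h$ this holds because $\sigma_0$ is a cycle and $\ov{uw}$ does not occur in the
differential of any generator. For $f$ and $g$ it can be read off from the table,
except on $e_1$ and $\eps$. The identities
$$
   f(q)=q+uc_0,\qquad g(q)=q+a_0w
$$
take care of $e_1$. They also give
\begin{align*}
   f(\alpha)-\alpha&=uq+uuc_0+a_1uc_0+a_0uc_1,\\
   g(\alpha)-\alpha&=a_1a_0w+a_0a_1w .
\end{align*}
On the other hand $de_1=uq$, $d(u\,\ov{uc_0})=uuc_0$, and
\begin{align*}
   d(a_1\,\ov{uc_0}-a_0\,\ov{uc_1})&=a_1uc_0+a_0uc_1,\\
   d(a_1\,\ov{a_0w}-a_0\,\ov{a_1w})&=a_1a_0w+a_0a_1w,
\end{align*}
since in each case the two terms divisible by $p$ cancel. Hence $df(\eps)=f(d\eps)$
and $dg(\eps)=g(d\eps)$.
\end{proof}

\begin{lemma}\label{ghost}
The automorphisms $f$, $g$ and $h$ belong to $\G_m(L)$.
\end{lemma}

\begin{proof}
An element of weight $(i,j)$ has degree at least $i(4k-1)+j(6k-1)$. This exceeds
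$m=16k-6$ for the weights $(4,0)$, $(3,1)$, $(1,2)$ and $(0,3)$. So only the seven
weights treated below occur in degrees at most $m$. In each of them we show that
$f$, $g$, $h$ change any cycle $\xi$ by a boundary. Note that $g$ and $h$ are the
identity on $L_{(i,0)}$, while $f$ and $h$ are the identity on $L_{(0,j)}$.

\emph{Weights $(1,0)$, $(2,0)$, $(0,1)$ and $(0,2)$.} The cycles of weight $(1,0)$ are
spanned by $a_0$ and $u$. The module $L_{(2,0)}$ has basis $a_0a_0$, $a_1a_0$, $ua_0$,
$ua_1$, with $d(a_1a_0)=p\,a_0a_0$ and $d(ua_1)=p\,ua_0$. So its cycles are spanned by
$a_0a_0$ and $ua_0$. All these cycles are fixed by $f$. The same argument, with
$c_0,c_1,w$ in place of $a_0,a_1,u$, applies to $g$ in weights $(0,1)$ and $(0,2)$.

\emph{Weight $(3,0)$.} A basis consists of the ten elements
$$
   a_1a_1a_0,\quad a_0a_0a_1,\quad a_ia_ju,\quad ua_iu,\quad b_i\qquad (i,j\in\{0,1\}).
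$$
Let $C$ be the span of $a_0a_0u=db_0$ and $ua_0u=db_1$. We have
$$
   d(a_1a_1a_0)=-3p\,a_0a_0a_1,\qquad d(a_1a_1u)=p(a_0a_1u+a_1a_0u),
$$
and $d$ maps the other eight basis elements into $C$. Therefore $\xi$ is a combination
of those eight. Among them, $f-1$ sends $a_0a_0a_1$ to $a_0a_0u$, sends $a_1a_0u$ to
$ua_0u$, and kills the rest. So $f(\xi)-\xi$ lies in $C$ and is a boundary.

\emph{Weight $(1,1)$.} Let $K\subset L_{(1,1)}$ be spanned by $uc_0$, $uc_1$, $a_0w$,
$a_1w$, $uw$ and the five overlined generators. It is the cone on the complex spanned
by the first five elements, so it is a contractible subcomplex. It is stable under $f$
and $g$, and
$$
   L_{(1,1)}/K=P\oplus\Sigma
$$
as complexes, where $P$ has basis $a_ic_j$ ($i,j\in\{0,1\}$) and $\Sigma$ has basis
$\sigma_0,\ldots,\sigma_n$. Both $f$ and $g$ induce the identity on this quotient, hence
on homology. The coefficient of $\ov{uw}$ in $\xi$ equals that of $uw$ in $d\xi=0$.
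Thus $h(\xi)=\xi$.

\emph{Weight $(2,1)$.} Let $V=L_{(1,0)}$. The sum $\bigoplus_iL_{(i,1)}$ is a free module
over the enveloping algebra of $\bigoplus_iL_{(i,0)}$, on the generators of $L$ that it
contains. So the bracket gives an isomorphism of $R$-modules
$$
   L_{(2,1)}\cong (V\ot L_{(1,1)})\oplus Rz\oplus Re_0\oplus Re_1\oplus R\eps .
$$
For $v\in\{a_0,a_1,u\}$ let $\lambda_v$ be the coefficient of $v\ot\ov{uw}$ in $\xi$.
The elements $v\ot uw$ occur in the differentials of only four basis elements: the
three elements $v\ot\ov{uw}$, and $a_1\ot uw$, whose differential is $p\,a_0\ot uw$.
Hence $d\xi=0$ implies $\lambda_{a_1}=\lambda_u=0$ and $\lambda_{a_0}\in pR$. It follows
that $h(\xi)-\xi$ is a multiple of $p\,a_0\sigma_0=d(a_1\sigma_0)$.

For $f$ and $g$ we may pass to the quotient by the contractible subcomplex $V\ot K$.
On this quotient $g$ is the identity. The map $f-1$ sends $a_1\ot y$ to $u\ot y$ for
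$y\in P\oplus\Sigma$, sends $\eps$ to $e_1$, and kills the other basis elements. Write
a cycle of the quotient as
$$
   \xi=a_1\ot y+a_0\ot y'+u\ot y''+\mu z+\mu_0e_0+\mu_1e_1+\nu\eps .
$$
The coefficient of $z$ in $d\xi$ is $p\nu$, so $\nu=0$. The component of $d\xi$ in
$a_0\ot(P\oplus\Sigma)$ then gives $py=dy'$. Thus $y$ lies in $P$ and is a cycle. The
cycles of $P$ are spanned by $a_0c_0$ and $q$. Therefore $f(\xi)-\xi=u\ot y$ is a
combination of $de_0$ and $de_1$.
\end{proof}

\section{The nilpotency class of $\E_\#(Y)$}\label{results}

We now show that a triple commutator of $f$, $g$ and $h$ is not homotopic to the
identity, which gives the example of length three. We then add one layer at a time,
gaining one more commutator with each layer.

\begin{rmk}\label{loop}
Although $f$ fixes $H_i(L)$ for $i\leq m$, it moves the homology of the enveloping
algebra $UL$, which is the algebraic counterpart of the loop space. Indeed, it changes
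the cycle $a_0\cdot a_1+a_1\cdot a_0$ of $UL$ by $a_0\cdot u+u\cdot a_0$, and every
boundary of weight $(2,0)$ is divisible by $p$. This explains why the bound of
\cite{FM2} does not apply. After inverting $p$ the element $a_0$ becomes a boundary and
the effect disappears, in agreement with \cite{FM1}.
\end{rmk}

\subsection*{The case of length three}

\begin{theorem}\label{main}
There is a simply connected finite complex $Y$ of dimension $43$, with eighteen cells
of positive dimension, such that
$$
   \rscl(Y)=3\qquad\text{and}\qquad \nil\E_\#(Y)\geq 3 .
$$
In particular, the inequality $\nil\E_\#(Y)\leq\rscl(Y)-1$ conjectured in \cite{ALM} is
false.
\end{theorem}

The proof starts with a computation that is valid for every $k$.

\begin{lemma}\label{triple}
The automorphism $\psi_0=((h,g),f)\in\gamma_3\G_m(L)$ sends $\eps$ to
$\eps-a_0\sigma_0$ and fixes all other generators.
\end{lemma}

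\begin{proof}
The only generators whose images under $g$ involve $\ov{uw}$ are $\ov{uw}$ and
$\ov{uc_1}$. Hence $g^{-1}hg$ adds $\sigma_0$ to each of these two and fixes the others.
So $h_1=(h,g)$ adds $\sigma_0$ to $\ov{uc_1}$ and fixes the other generators.

The only generators whose images under $f$ involve $\ov{uc_1}$ are $\ov{uc_1}$ and
$\eps$, and $h_1f(\eps)=f(\eps)-a_0\sigma_0$. Hence $f^{-1}h_1f$ adds $\sigma_0$ to
$\ov{uc_1}$, adds $-a_0\sigma_0$ to $\eps$, and fixes the other generators. Composing
with $h_1^{-1}$ gives the formula. Finally, $\psi_0\in\gamma_3\G_m(L)$ by Lemma
\ref{ghost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k=3$, so that $n=0$ and $m=42$. Then $L$ has eighteen generators, and their largest
degree is $m$. Let $M=\LL(a_0,a_1,\sigma_0)$, with $da_1=pa_0$. Let $\rho:L\to M$ fix
these three generators and kill the others. The table shows that $\rho$ commutes with $d$.

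We have $dM\subset pM$, and $M$ vanishes in degrees $13,\ldots,21$. The generators
$c_0,c_1$ have degrees $17,18$, and $\alpha$ lies in the ideal that they generate. So the
hypotheses of Lemma \ref{detect} on $M$, $B$, $\eps$ and $z$ hold for $B=\{c_0,c_1\}$.
However,
$$
   \rho\psi_0(\eps)-\rho(\eps)=-a_0\sigma_0\notin pM .
$$
Thus $\rho\psi_0$ is not homotopic to $\rho$, and $\psi_0$ is not homotopic to the
identity. Lemma \ref{realize} gives a complex $Y$ with $\rscl(Y)\leq 3$ and
$\nil\E_\#(Y)\geq 3$. If $\rscl(Y)$ were at most $2$, then $\E_\#(Y)$ would be abelian
by \cite[Corollary 3.5]{ALM}. So $\rscl(Y)=3$.
\end{proof}

Following \cite{ALM}, let $\E_j(Y)$ be the group of classes of self-equivalences that act
trivially on $[Z,Y]$ for every complex $Z$ with $\dim Z\leq\dim Y$ and $\rscl(Z)\leq j$.
It was suggested there that the conjecture might be proved by showing that these groups
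form a central series of $\E_1(Y)=\E_\#(Y)$.

\begin{corollary}
For the complex of Theorem \ref{main}, $\E_3(Y)=1$, but $\E_2(Y)$ is not central in
$\E_1(Y)$.
\end{corollary}

\begin{proof}
Taking $Z=Y$ gives $\E_3(Y)=1$. By \cite[Theorem 3.3]{ALM}, $\E_2(Y)$ contains
$\gamma_2\E_\#(Y)$, and the latter is not central because $\gamma_3\E_\#(Y)\neq 1$.
\end{proof}

\subsection*{The case of arbitrary length}

\begin{theorem}\label{allk}
For every $k\geq 3$ there is a simply connected finite complex $Y$ of dimension $16k-5$
such that $\rscl(Y)\leq k$ and $\nil\E_\#(Y)\geq k$.
\end{theorem}

For the proof we use the standard Lie model of a product with $S^2$ (see \cite{Tan} for
the rational case), and we verify the properties that we need over $R$. Given a model
$A=(\LL(X),d)$, put
$$
   A^+=\LL(X\cup\{t\}\cup X'),\qquad |t|=1,\qquad |x'|=|x|+2 ,
$$
where $X'$ is a copy of $X$. Let $S:A\to A^+$ be the derivation of degree $2$ with
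$S(x)=x'$. Extend the differential of $A$ by
$$
   dt=0,\qquad dx'=[t,x]+S(dx).
$$
Then $dS-Sd=\ad t$ on $A$, since both sides are derivations that agree on $X$. It follows
that $d^2=0$. If $A$ has length at most $\ell\geq 1$, then $A^+$ has length at most
$\ell+1$: put $t$ in the first layer, and $x'$ in the layer following that of $x$.

An automorphism $\varphi$ of $A$ extends to $A^+$ by $\varphi^+(t)=t$ and
$\varphi^+(x')=S\varphi(x)$. A derivation $\eta$ of $A$ of degree $2$ that commutes with
$d$ extends by $\eta^+(t)=0$ and $\eta^+(x')=S\eta(x)$. Such a derivation also defines an
automorphism $T_\eta$ of $A^+$, which fixes $A$ and $t$ and sends $x'$ to $x'+\eta(x)$.
Checking on generators gives the identities
$$
   \varphi^+S=S\varphi,\qquad \eta^+S=S\eta,\qquad T_\eta S=S+\eta
$$
on $A$. They imply that $\varphi^+$, $\eta^+$ and $T_\eta$ commute with $d$, that
$\varphi\mapsto\varphi^+$ is a homomorphism, and that
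$(\varphi^+)^{-1}T_\eta\varphi^+=T_{\varphi^{-1}\eta\varphi}$. Since
$T_\eta T_{\zeta}=T_{\eta+\zeta}$, we obtain
\begin{equation}\label{comm}
   (\varphi^+,T_\eta)=T_{\eta-\varphi^{-1}\eta\varphi}.
\end{equation}

\begin{lemma}\label{product}
Each $T_\eta$ belongs to $\G_m(A^+)$, and so does $\varphi^+$ for each
$\varphi\in\G_m(A)$.
\end{lemma}

\begin{proof}
It is enough to show that $H_i(A^+)$ is spanned by the images of $H_i(A)$ and
$H_i(\LL(t))$ for $i\leq m$. Let $J$ be the kernel of the retraction $A^+\to\LL(t)$ that
kills $X\cup X'$. Then $A^+=J\oplus\LL(t)$ as complexes. By the elimination theorem for
free Lie algebras, $J$ is free on the elements $(\ad t)^ix$ and $(\ad t)^ix'$ with $i\geq0$
and $x\in X$.

Write $QA=A/[A,A]$ and $QJ=J/[J,J]$. In the complex $QJ/QA$, the elements
$(\ad t)^{i+1}x$ span a subcomplex. The component of $d((\ad t)^ix')$ in this subcomplex is
$(-1)^i(\ad t)^{i+1}x$. So $QJ/QA$ is the cone of an isomorphism. Hence $QA\to QJ$ is a
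quasi-isomorphism of bounded below complexes of free modules, and therefore a chain
homotopy equivalence.

Now filter $A$ and $J$ by bracket length. These filtrations are finite in each degree. On
the $\ell$th quotients the inclusion induces the map $\LL^\ell(QA)\to\LL^\ell(QJ)$ of Lie
powers. For $\ell<p$ the functor $\LL^\ell$ is a natural direct summand of the $\ell$th
tensor power, so this map is a quasi-isomorphism. For $\ell\geq p$ both sides vanish in
degrees below $p$. Consequently $H_i(J/A)=0$ for $i<p$, and $H_i(A)\to H_i(J)$ is onto for
$i\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allk}]
Put $L_0=L$ and $L_{j+1}=L_j^+$ for $0\leq j<n$. Define generators of $L_j$ by
$\eps_0=\eps$, $z_0=z$, $\eps_{j+1}=\eps_j'$ and $z_{j+1}=z_j'$. The model $L_n$ has length
at most $3+n=k$, and the largest degree of a generator is $14k+2n=m$.

We claim that for $0\leq j\leq n$ there is an element $\psi_j\in\gamma_{3+j}\G_m(L_j)$ that
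fixes all generators except $\eps_j$ and satisfies
$$
   \psi_j(\eps_j)=\eps_j-(-1)^j a_0\sigma_j .
$$
For $j=0$ this is Lemma \ref{triple}. Suppose that it holds for some $j<n$. Consider the
derivation of $L$ that sends $\sigma_j$ to $\sigma_{j+1}$ and kills the other generators. It
has degree $2$ and commutes with $d$. Extend it $j$ times to a derivation $\eta$ of $L_j$.
Then $\eta$ sends $\sigma_j$ and its primed copies to the corresponding copies of
$\sigma_{j+1}$, and kills all other generators. So the derivation
$\eta-\psi_j^{-1}\eta\psi_j$ sends $\eps_j$ to $(-1)^ja_0\sigma_{j+1}$ and kills all other
generators. By \eqref{comm}, the automorphism
$$
   \psi_{j+1}=(\psi_j^+,T_\eta)
$$
has the required form. It lies in $\gamma_{4+j}\G_m(L_{j+1})$ by Lemma \ref{product}. This
proves the claim.

It remains to show that $\psi_n$ is not homotopic to the identity. Let
$M=\LL(a_0,a_1,\sigma_n)$, with $da_1=pa_0$, and let $\rho:L_n\to M$ fix these three generators
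and kill the others. It is a morphism of models, being the composite of the retractions
$L_{j+1}\to L_j$ and $L\to M$. We have $dM\subset pM$, and $M$ is concentrated in degrees
$4k-1$, $4k$, and degrees at least $8k-2$.

Put $B_0=\{c_0,c_1\}$ and $B_{j+1}=B_j\cup\{t\}\cup B_j'$, where $t$ is the new generator of
degree $1$ of $L_{j+1}$. Let $I_j$ be the ideal of $L_j$ generated by $B_j$. Since
$S(I_j)\subset I_{j+1}$ and $t\in I_{j+1}$, induction gives
$$
   dB_j\subset I_j,\qquad d\eps_j\equiv pz_j \pmod{I_j}.
$$
For $b\in B_n$, the numbers $|b|$ and $|b|+1$ are either at most $2n=2k-6$, or lie between
$6k-1$ and $6k+2n+1=8k-5$. So $M$ vanishes in these degrees. As
$$
   \rho\psi_n(\eps_n)-\rho(\eps_n)=\pm a_0\sigma_n\notin pM,
$$
Lemma \ref{detect} shows that $\rho\psi_n$ is not homotopic to $\rho$. Thus
$\psi_n\in\gamma_k\G_m(L_n)$ is not homotopic to the identity, and Lemma \ref{realize}
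applied to $L_n$ completes the proof.
\end{proof}

\section{Questions}

The examples above leave several problems open.

\begin{enumerate}
\item Is $\nil\E_\#(Y)$ bounded by any function of $\rscl(Y)$? When $\rscl(Y)=3$ the group
is metabelian by \cite[Theorem 3.3]{ALM}, and its class can be at least three by Theorem
\ref{main}. We do not know whether it can be arbitrarily large.

\item Let $\E_{\#\infty}(Y)$ be the subgroup of $\E_\#(Y)$ that fixes all homotopy groups.
Is $\nil\E_{\#\infty}(Y)\leq\scl(Y)-1$? This is the second inequality of
\cite[Conjecture 3.9]{ALM}, and a version with spherical category was conjectured in
\cite{ST}. Lemma \ref{ghost} gives no control of the homotopy groups above the dimension.

\item Suppose that $Y$ is simply connected and that $H_*(\Omega Y;\Z)$ is torsion-free. Does
the bound $\nil\E_\#(Y)\leq\rscl(Y)-1$ hold in this case? By Remark \ref{loop}, our
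examples rely on torsion in the homology of the loop space.
\end{enumerate}

\end{document}
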